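\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\begin{center}
{\large\bf Strong Coupling Asymptotics for Leaky Quantum Graphs\\ with Corners and Branching Points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
\noindent{\bf Abstract}:
We study the operator $-\Delta-2\alpha\delta_\Gamma$ in the plane, where $\Gamma$ is a finite graph whose curved edges meet at arbitrary nonzero angles, and find the asymptotics of every eigenvalue as $\alpha\to+\infty$. Finitely many eigenvalues are generated by the vertices. The others equal $-\alpha^2+\mu_n+o(1)$, where $\mu_n$ are the eigenvalues of $-\partial_s^2-\kappa^2/4$ on $\Gamma$ and $\kappa$ is the curvature. The vertex conditions are expressed through the curvatures and the bounded threshold solutions of the tangent stars. No non-resonance assumption is made. For a vertex of any degree, the conditions are of Dirichlet type at almost all angles.
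}

\section{Introduction}

\subsection{Motivation}
A Schr\"odinger operator with an attractive $\delta$-potential on a planar graph $\Gamma$, a leaky quantum graph, describes a network of wires between which a particle can tunnel. For strong attraction one expects the motion to become one-dimensional. Exner and Yoshitomi \cite{EY} proved this for a smooth closed curve: the eigenvalues of $-\Delta-2\alpha\delta_\Gamma$ equal $-\alpha^2+\mu_n+O(\alpha^{-1}\log\alpha)$, where $\mu_n$ are the eigenvalues of $-\partial_s^2-\kappa^2/4$. What replaces this formula for graphs with corners and branching points is one of the open problems in Exner's review \cite[Section 7]{Ex}.

Several cases are understood. Free ends give the Dirichlet condition \cite{EP}, and a cusp produces eigenvalues on a different scale \cite{FP}. The closest result is due to Benhellal, K\"orner and Pankrashkin \cite{BKP}. They treat closed curves with corners and obtain a one-dimensional model under an extra hypothesis on the angles, which holds when no corner is acute. A similar non-resonance hypothesis appears for Robin eigenvalues of polygons \cite{KOP}, and it has recently been related to threshold resonances in \cite{Pa26}. To our knowledge, no one-dimensional model has been justified for general branching points or for resonant corners. For straight tubes with hard walls the corresponding question was answered in \cite{MV,Gri}.

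We solve the problem for all finite graphs without cusps, with any degrees, angles and curvatures (Theorem \ref{main}). The vertex conditions may couple the edges. In that case they contain a term linear in the curvatures at the vertex, which has the same origin as the $\delta$-type term that Cacciapuoti and Exner \cite{CE} obtained by detuning a resonant bent tube. We also show that Dirichlet conditions arise at almost all angles (Theorem \ref{generic}).

Our guiding idea comes from Bakharev and Nazarov \cite{BN}, see also \cite{Pa17}. They cut a junction of waveguides far from its node and impose the Neumann condition on the cuts. The truncated problem counts the bound states, and bounded solutions at the threshold are the only obstruction to its being strictly above the threshold in all remaining directions. They also separate these solutions into stabilizing ones and trapped modes. A leaky graph has no walls, so we carry the idea over to the Birman--Schwinger operator on $\Gamma$, which was used for curved wires in \cite{EI}. A substitution turns its principal part into the Neumann Laplacian on the edges. We then cut the edges near each vertex and compute the index of the resulting quadratic form. No result of \cite{BN} is needed in the proofs.

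\subsection{Statement of the spectral problem}
Let $\Gamma\subset\R^2$ be the union of finitely many simple arcs $\gamma_e:[0,\ell_e]\to\R^2$ of class $C^4$, parametrized by arc length, with signed curvature $\kappa$. These edges may meet only at their end points, the vertices. We assume that the edges issuing from a vertex have pairwise different directions. Loops are included by subdividing them. The operator $H_\alpha$, $\alpha>0$, is generated by the form
$$
\int_{\R^2}|\nabla u|^2dx-2\alpha\int_\Gamma|u|^2ds,\qquad u\in H^1(\R^2).
$$
Its negative eigenvalues, repeated according to multiplicity, are $E_1(\alpha)\le E_2(\alpha)\le\ldots$

Functions are real-valued except in Fourier integrals and in Section 3.1. Unless stated otherwise, $\|\cdot\|$ is the $L^2$-norm. We use one letter for a symmetric kernel, its operator and its form, and write $B[\phi]=B(\phi,\phi)$. The index $\ind B$ is the largest dimension of a subspace on which $B$ is negative definite. By $K_0$, $K_1$ we denote the Macdonald functions.

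Let $\cK_h$ be the operator with kernel $\pi^{-1}K_0(|x-x'|)$ on the dilated graph $h^{-1}\Gamma$. The Birman--Schwinger principle \cite{BEKS} reads
\begin{equation}\label{BS}
\#\{n:E_n(\alpha)<-h^{-2}\}=\ind(1-\alpha h\cK_h).
\end{equation}
Indeed, equip $H^1(\R^2)$ with the squared norm $\|\nabla u\|^2+h^{-2}\|u\|^2$ and let $\mathsf R$ be the trace map into $L^2(\Gamma)$. The left-hand side equals $\ind(1-2\alpha\mathsf R^*\mathsf R)=\ind(1-2\alpha\mathsf R\mathsf R^*)$, and $\mathsf R\mathsf R^*$ has the kernel $(2\pi)^{-1}K_0(|x-x'|/h)$.

\subsection{Trapped modes and stabilizing solutions}
Let $v$ be a vertex of degree $d$. We parametrize its edges starting from $v$ and write
$$
\gamma_j(s)=v+se_j+\tfrac12\kappa_js^2e_j^\perp+O(s^3),\qquad j=1,\ldots,d,
$$
where $e_j=(\cos\theta_j,\sin\theta_j)$ and $e_j^\perp=(-\sin\theta_j,\cos\theta_j)$. The tangent star $\Sigma_v$ is the union of the rays $\R_+e_j$. Put $r_{ij}=|se_i-s'e_j|$ and let $\cK_v$ be the operator in $L^2(\R_+)^d$ with the matrix kernel $\pi^{-1}K_0(r_{ij})$. By the argument leading to \eqref{BS} and dilation invariance, the spectrum of $-\Delta-2\delta_{\Sigma_v}$ below the threshold $-1$ consists of the numbers $-\nu^2$, where $\nu>1$ belongs to the spectrum of $\cK_v$. Its total multiplicity is $N_v=\ind(1-\cK_v)$. At the threshold we introduce
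$$
\cB_v=\{w\in\R^d+L^2(\R_+)^d:\ \cK_vw=w\}.
$$
Lemma \ref{star} shows that $N_v$ and $\dim\cB_v$ are finite. Each $w\in\cB_v$ is the trace of a bounded solution of $-\Delta u-2\delta_{\Sigma_v}u=-u$, namely of its single layer potential. Let $\tau w\in\R^d$ be the constant part of $w$. We call $w$ stabilizing if $\tau w\ne0$. The trapped modes form the space $\cT_v=\ker\tau$.

The curvatures enter through the symmetric, exponentially decaying kernel $b_v$ with zero diagonal entries and
\begin{equation}\label{b}
(b_v)_{ij}(s,s')=\frac{\sin(\theta_i-\theta_j)}{\pi}\,ss'(\kappa_is-\kappa_js')\,\frac{K_1(r_{ij})}{r_{ij}},\qquad i\ne j.
\end{equation}
We set
$$
\mathcal C_v=\{w\in\cB_v:b_v(w,\cT_v)=0\},\quad W_v=\tau\mathcal C_v,\quad \cZ_v=\{t\in\cT_v:b_v(t,\cB_v)=0\}.
$$
For $w\in\mathcal C_v$ the number $b_v[w]$ depends only on $\tau w$, so $\mathfrak b_v[\tau w]=b_v[w]$ defines a quadratic form on $W_v$. Finally, let $m_v$ be the number of nonpositive eigenvalues of $b_v$ on $\cT_v$, minus $\dim\cZ_v$.

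If there are no trapped modes, then simply $W_v=\tau\cB_v$, $\cZ_v=\{0\}$ and $m_v=0$. We do not know whether any star has a trapped mode at the threshold, and the theorem below covers both possibilities.

\section{The asymptotics of eigenvalues}

\subsection{Formulation of the main result}
For $f\in\bigoplus_eH^1(0,\ell_e)$ let $f(v)\in\R^d$ be the column of its limit values at $v$. The limit operator $L$ in $L^2(\Gamma)$ is generated by the form
\begin{equation}\label{L}
\mathfrak l[f]=\int_\Gamma\Big(|f'|^2-\frac{\kappa^2}4f^2\Big)ds+\sum_v\mathfrak b_v[f(v)],\qquad f(v)\in W_v\ \text{ for all }v.
\end{equation}
Formula \eqref{Z} below defines symmetric operators $Z_v$ in the finite-dimensional spaces $\cZ_v$. Let $\mu_1\le\mu_2\le\ldots$ be the eigenvalues of $L\oplus\bigoplus_vZ_v$. Put
$$
N=\sum_vN_v,\qquad M=N+\sum_vm_v,
$$
and let $\lambda_1\le\ldots\le\lambda_N<-1$ be the eigenvalues of all the operators $-\Delta-2\delta_{\Sigma_v}$ below the threshold.

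\begin{theorem}\label{main}
As $\alpha\to+\infty$, the following assertions hold.

1) $E_n(\alpha)=\alpha^2\lambda_n+O(\alpha)$ for $n\le N$.

2) For $N<n\le M$, the sum $E_n(\alpha)+\alpha^2$ is $O(\alpha)$ and tends to $-\infty$.

3) For every fixed $n\ge1$,
$$
E_{M+n}(\alpha)=-\alpha^2+\mu_n+O\big((\alpha^{-1}\log\alpha)^{1/2}\big).
$$
If all $\cZ_v$ are trivial, the remainder is $O(\alpha^{-1}\log\alpha)$.
\end{theorem}

In particular, in the absence of trapped modes we have $M=N$, the $\mu_n$ are the eigenvalues of $L$, and the remainder has the same order as in \cite{EY}.

\subsection{The threshold form of a star}
The Fourier transform of $\pi^{-1}K_0(|s|)$ is $1/\omega(p)$, where $\omega(p)=(1+p^2)^{1/2}$. We introduce
$$
a(p)=2-\frac2{\omega(p)},\quad S(p)=\Big(\frac{p^2}{a(p)}\Big)^{1/2}=\Big(\frac{\omega(1+\omega)}2\Big)^{1/2},\quad T(p)=\frac{S(p)-1}{ip}.
$$
The function $T$ is bounded and holomorphic for $|\operatorname{Im}p|\le1/2$. Hence the corresponding Fourier multiplier is bounded in the $L^2$-spaces with weights $e^{\pm s/2}$, and for unit intervals $J,J'\subset\R$
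\begin{equation}\label{off}
\|1_JT1_{J'}\|\le Ce^{-\dist(J,J')/2}.
\end{equation}
Let $I$ be a half-line or a segment of length at least one, and let $D^2$ be the Neumann Laplacian on $I$. Then $S=S(D)$ is an isomorphism of $H^1(I)$ onto $L^2(I)$, and
\begin{equation}\label{S}
a(D)[Sg]=\|g'\|^2,\qquad\|Sg-g\|\le C\|g'\|.
\end{equation}
We have $Sg=g+T\tilde g'$, where $\tilde g$ is the extension of $g$ by even reflections. This formula also defines $S$ on the Hilbert space
$$
\cE_v=\{g\in H^1_{loc}([0,\infty))^d:g'\in L^2\},\qquad\|g;\cE_v\|^2=|g(0)|^2+\|g'\|^2,
$$
in which $H^1(\R_+)^d$ is dense. For $0<\beta<1/2$, estimate \eqref{off} gives $\|e^{-\beta s}Sg\|\le C\|g;\cE_v\|$ and
\begin{equation}\label{loc}
\|e^{-\beta s}(Sg-Sg_1)\|\le Ce^{-\beta R/2}(\|g'\|+\|g_1'\|)\quad\text{if }g=g_1\text{ on }(0,R).
\end{equation}
In \eqref{loc}, $g_1$ may also be given on a segment containing $(0,R)$, with $Sg_1$ and the norm taken on that segment.

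We call a kernel on $\R_+^2$ localized if it belongs to $L^2$ after multiplication by $e^{c(s+s')}$ for some $c>0$. For small $\beta$, which we fix, its form is of Hilbert--Schmidt class with respect to the norm $\|e^{-\beta s}\phi\|$. The method of images gives
\begin{equation}\label{V}
2(1-\cK_v)=a(D)+V_v,\qquad (V_v)_{jj}=\frac2\pi K_0(s+s'),\quad(V_v)_{ij}=-\frac2\pi K_0(r_{ij})\ \ (i\ne j).
\end{equation}
The kernel $V_v$ is localized because $r_{ij}\ge c(s+s')$ for $i\neq j$. The threshold form of the star is
$$
q_v[g]=\|g'\|^2+V_v[Sg],\qquad g\in\cE_v.
$$
It imposes no condition at infinity and plays the part of the truncated Neumann problem of \cite{BN}.

\begin{lemma}\label{star}
The map $S$ is a bijection of $\ker q_v$ onto $\cB_v$, and these spaces are finite-dimensional. For $w\in\cB_v$ and $g=S^{-1}w$, the quantities
$$
|g(R)-\tau w|,\qquad\|g-\tau w;H^1(R,\infty)\|,\qquad\|w-\tau w;L^2(R,\infty)\|
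$$
are $O(e^{-cR})$ with some $c>0$. On the orthogonal complement $\mathcal N_v$ of $\ker q_v$, the form $q_v$ is boundedly invertible and has the finite index $N_v$.
\end{lemma}

\noindent{\bf Proof.}
The operator of $q_v$ in $\cE_v$ is the identity plus a compact operator. So its kernel and index are finite, and it is invertible on $\mathcal N_v$. By \eqref{S} and \eqref{V}, $q_v[g]=2(1-\cK_v)[Sg]$ on the dense subspace $H^1(\R_+)^d$. Hence $\ind q_v=N_v$.

Let $g\in\ker q_v$. Take the test function $\eta$ which vanishes on $(0,R)$ and has $\eta'=g'$ on $(R,\infty)$. By \eqref{loc},
$$
\|\eta'\|^2=-V_v(Sg,S\eta)\le Ce^{-\beta R/2}\|g;\cE_v\|\,\|\eta'\|.
$$
Thus $g'$ decays exponentially and $g$ tends exponentially to a constant. By \eqref{off}, $Sg$ tends exponentially to the same constant.

Finally, $S$ preserves constants and $a(D)$ annihilates them. So $S$ maps $\R^d+H^1$ bijectively onto $\R^d+L^2$, and $q_v(g,\eta)=(2(1-\cK_v)Sg,S\eta)$ for $g\in\R^d+H^1$ and $\eta\in H^1$. Such a $g$ therefore lies in $\ker q_v$ if and only if $Sg\in\cB_v$.
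\hfill$\Box$

\subsection{Expansion of the integral operator}
We identify $L^2(h^{-1}\Gamma)$ with $\bigoplus_eL^2(0,\ell_e/h)$ and put $A_h=2(1-\cK_h)$. The operators $a(D)$ and $S$ act on each edge separately. Fix a small $\rho>0$. A kernel attached to $v$ is understood to act on the initial parts $(0,\rho/h)$ of the edges issuing from $v$. Let $P_h$ act on each edge with the kernel
$$
\kappa(hs)\kappa(hs')\Phi(s-s'),\qquad\Phi(s)=\frac{|s|^3K_1(|s|)}{12\pi}.
$$
Since $\int_0^\infty r^3K_1(r)dr=3\pi/2$, we have $\int_\R\Phi\,ds=1/4$. By $P_v$ we denote the operator in $L^2(\R_+)^d$ with the diagonal kernel $\kappa_j^2\Phi(s-s')$.

\begin{lemma}\label{exp}
There are localized symmetric kernels $c_v$, independent of $h$, such that in the operator norm
\begin{equation}\label{Ah}
A_h=a(D)+\sum_v(V_v+hb_v+h^2c_v)-h^2P_h+O(h^3).
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
We use the bounds $|K_0^{(m)}(r)|\le C_mr^{-m}e^{-r/2}$, $m\ge1$. For two points of one dilated edge with $r=|s-s'|$, the Euclidean distance lies between $cr$ and $r$ and equals
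$$
r-\frac{h^2}{24}\kappa(hs)\kappa(hs')r^3+O(h^3r^4).
$$
By Taylor's formula the kernel of $2\cK_h$ on this edge is
$$
\frac2\pi K_0(r)+h^2\kappa(hs)\kappa(hs')\Phi(r)+O(h^3e^{-cr}).
$$
The method of images shows that $2-\frac2\pi K_0(|s-s'|)$ is the sum of $a(D)$, the diagonal entries of $V_v$ at the two ends, and a kernel $O(e^{-c/h})$.

For two different edges issuing from $v$ and $s,s'<\rho/h$, put $X(h)=h^{-1}(\gamma_i(hs)-\gamma_j(hs'))$. Then $|X(h')|\ge c(s+s')$ for $0\le h'\le h$, and $|\partial_h^mX|\le C(s+s')^{m+1}$ for $m\le3$. Consequently $|\partial_h^mK_0(|X|)|\le Ce^{-c(s+s')}$ for $1\le m\le3$. We expand $-\frac2\pi K_0(|X(h)|)$ to second order in $h$. The term of order zero is $(V_v)_{ij}$. The first order coefficient is \eqref{b}, because
$$
\partial_h|X|\big|_{h=0}=\frac{\sin(\theta_i-\theta_j)\,ss'(\kappa_is-\kappa_js')}{2r_{ij}}.
$$
The second order coefficient defines $c_v$. All other pairs of points on different edges are at distance at least $c/h$. The Schur test estimates the remainders.
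\hfill$\Box$

\subsection{Truncation of the edges}
Let $\cB_v=\cB_v'\oplus\cZ_v$, with a complement to be specified in Section 2.5. We consider the Hilbert space $\mathcal Y$, independent of $h$, of collections $y=(f,w,t,\eta)$ such that
$$
f\in\bigoplus_eH^1(0,\ell_e),\quad w_v\in\cB_v',\quad t_v\in\cZ_v,\quad\eta_v\in\mathcal N_v,\quad f(v)=\tau w_v.
$$
The symbols $\|y\|$, $\|t\|$, $\|\eta\|$ refer to the norms of these spaces. On $\mathcal Y$ we define the limit form
\begin{align*}
\cF_\lambda[y]={}&\int_\Gamma\Big(|f'|^2-\Big(\frac{\kappa^2}4+\lambda\Big)f^2\Big)ds+\sum_vb_v[w_v]\\
&+\sum_v\Big(q_v[\eta_v]+2b_v(t_v,S\eta_v)+c_v[t_v]-P_v[t_v]-\lambda\|t_v\|^2\Big).
\end{align*}

\begin{proposition}\label{trunc}
Let $\lambda$ range over a bounded set, let $h$ be small, and put $\varepsilon=h\log(1/h)$. There is a quadratic form $\cF_{\lambda,h}$ on $\mathcal Y$ with $\ind\cF_{\lambda,h}=\ind(A_h-\lambda h^2)$ and
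\begin{equation}\label{err}
|\cF_{\lambda,h}[y]-\cF_\lambda[y]|\le C\big(\varepsilon\|y\|^2+\varepsilon^{1/2}\|y\|(\|t\|+\|\eta\|)\big).
\end{equation}
\end{proposition}

\noindent{\bf Proof.}
We write $\approx$ for equality up to an error bounded by the right-hand side of \eqref{err}. Put $R=C_0\log(1/h)$, with $C_0$ so large that the exponential factors in \eqref{loc} and Lemma \ref{star} are $O(h^3)$.

{\it Construction of the form.} Given $y\in\mathcal Y$, we set
$$
g_v=S^{-1}w_v+h^{-1/2}S^{-1}t_v+h^{1/2}\eta_v\in\cE_v,\qquad f_h=f+\Lambda\delta,\qquad\delta_v=g_v(R)-\tau w_v,
$$
where $\Lambda\delta$ is linear on each edge and takes the values $\delta_v$ at the vertices. This is a bijection of $\mathcal Y$ onto the space of collections $(f_h,(g_v))$ with $f_h(v)=g_v(R)$. By Lemma \ref{star} and the bound $|\eta_v(R)|\le CR^{1/2}\|\eta\|$,
\begin{equation}\label{delta}
|\delta|\le C(h\|y\|+\varepsilon^{1/2}\|\eta\|).
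\end{equation}
On a dilated edge let $F=f_h\circ\vartheta$, where $\vartheta$ maps $[R,\ell_e/h-R]$ affinely onto $[0,\ell_e]$ and is continued by constants. Let $g$ be equal to $g_v$ within the distance $R$ from each vertex $v$, measured along the edges, and to $F$ elsewhere. The map $y\mapsto(g,(g_v'|_{(R,\infty)})_v)$ is a linear bijection of $\mathcal Y$ onto
$$
\bigoplus_eH^1(0,\ell_e/h)\oplus\bigoplus_vL^2(R,\infty)^{d}.
$$
With $\phi=Sg$ we define
$$
\cF_{\lambda,h}[y]=h^{-1}(A_h-\lambda h^2)[\phi]+h^{-1}\sum_v\int_R^\infty|g_v'|^2ds.
$$
The last term is a positive direct summand, so the indices coincide. We note the bounds
\begin{equation}\label{F}
\begin{gathered}
\|F;L^\infty\|+h^{1/2}\|F\|+h^{-1/2}\|F'\|\le C\|y\|,\\
\|g_v;\cE_v\|+\|g'\|+\|\phi\|\le Ch^{-1/2}\|y\|.
\end{gathered}
\end{equation}

Now we insert \eqref{Ah}. By \eqref{F}, its remainder contributes $O(h\|y\|^2)$. By \eqref{loc} and the choice of $R$, replacing $\phi$ by $Sg_v$ in the kernels attached to $v$ also costs $O(h\|y\|^2)$. Using \eqref{S} and writing $\Pi=\lambda+P_h$, we obtain
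\begin{equation}\label{split}
\cF_{\lambda,h}[y]\approx h^{-1}\|F'\|^2+\sum_v\big(h^{-1}q_v[g_v]+(b_v+hc_v)[Sg_v]\big)-h\Pi[\phi].
\end{equation}

{\it The edge and vertex terms.} The slope of $\vartheta$ is $h(1+O(\varepsilon))$, so \eqref{delta} gives $h^{-1}\|F'\|^2\approx\|f'\|^2$. Since $S^{-1}w_v$ and $S^{-1}t_v$ lie in $\ker q_v$, we have $h^{-1}q_v[g_v]=q_v[\eta_v]$. Furthermore, $Sg_v=w_v+h^{-1/2}t_v+h^{1/2}S\eta_v$ and $b_v(t_v,w_v)=b_v[t_v]=0$. Hence
$$
(b_v+hc_v)[Sg_v]\approx b_v[w_v]+2b_v(t_v,S\eta_v)+c_v[t_v].
$$

{\it The last term of \eqref{split}.} The operator $\Pi$ is bounded in $L^2$ and in $L^\infty$, uniformly in $h$. We write $\phi=F+(S-1)F+\zeta$ with $\zeta=S(g-F)$. The function $g-F$ equals $g_v-g_v(R)$ within the distance $R$ from $v$ and vanishes elsewhere. The part coming from $w_v$ and $\eta_v$ has $H^1$-norm at most $C(1+h^{1/2}R)\|y\|\le C\|y\|$. Therefore Lemma \ref{star} and \eqref{off} yield
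\begin{equation}\label{zeta}
\|\zeta-h^{-1/2}\hat t\|\le C\|y\|,\qquad\|\zeta;L^1\|\le CR^{1/2}(\|y\|+h^{-1/2}\|t\|),
\end{equation}
where $\hat t$ equals $t_v$ within the distance $\rho/h$ from $v$ and is zero elsewhere. As $\|(S-1)F\|\le Ch^{1/2}\|y\|$, all terms containing $(S-1)F$ are $O(h\|y\|^2)$. Next,
$$
h|\Pi(F,\zeta)|\le Ch\|F;L^\infty\|\,\|\zeta;L^1\|\approx0.
$$
By \eqref{zeta} and the exponential decay of $t_v$,
$$
h\Pi[\zeta]\approx\Pi[\hat t\,]\approx\sum_v\big(\lambda\|t_v\|^2+P_v[t_v]\big).
$$
Finally, on a dilated edge $I$ put $\psi(s)=\kappa(hs)F(s)$. Its contribution to $P_h[F]$ is
$$
\int_I\psi(s)^2\int_I\Phi(s-s')\,ds'\,ds-\frac12\iint_{I\times I}\Phi(s-s')|\psi(s)-\psi(s')|^2ds\,ds',
$$
which equals $\frac14\|\psi\|^2+O(\|\psi;L^\infty\|^2+\|\psi'\|^2)$. Together with \eqref{F}, \eqref{delta} and $|\vartheta(s)-hs|\le hR$, this gives
$$
h\Pi[F]\approx\int_\Gamma\Big(\lambda+\frac{\kappa^2}4\Big)f^2ds.
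$$
Substituting these relations into \eqref{split} proves \eqref{err}.
\hfill$\Box$

\subsection{The index of the limit form}
For $t\in\cZ_v$, Lemma \ref{star} provides a unique $\eta_t\in\mathcal N_v$ such that $q_v(\eta_t,\eta)=b_v(t,S\eta)$ for all $\eta\in\mathcal N_v$. We define $Z_v$, with respect to the scalar product of $L^2(\R_+)^d$, by
\begin{equation}\label{Z}
Z_v[t]=c_v[t]-P_v[t]-q_v[\eta_t].
\end{equation}

We now choose $\cB_v'$, omitting the index $v$. The null space of $b$ on $\cT$ is $\cT^0=\mathcal C\cap\cT$, and it contains $\cZ$. We take complements
$$
\cT^0=\cZ\oplus\cT^1,\qquad\cT=\cT^0\oplus\cT^2,\qquad\mathcal C=\cT^0\oplus\mathcal W.
$$
Then $\tau:\mathcal W\to W$ is bijective and $b$ is nondegenerate on $\cT^2$. The $b$-orthogonal complement of $\cT^2$ in $\cB$ contains $\mathcal C$, and we write it as $\mathcal C\oplus\mathcal U$. We put
$$
\cB'=\mathcal W\oplus\mathcal U\oplus\cT^1\oplus\cT^2.
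$$
The pairing $b:\cT^1\times\mathcal U\to\R$ is nondegenerate. Indeed, an element of $\mathcal U$ orthogonal to $\cT^1$ is orthogonal to all of $\cT$ and so lies in $\mathcal C$. An element of $\cT^1$ orthogonal to $\mathcal U$ is orthogonal to all of $\cB$ and so lies in $\cZ$.

\begin{lemma}\label{normal}
There is a linear change of variables in $\mathcal Y$, bounded together with its inverse uniformly for bounded $\lambda$, which turns $\cF_\lambda$ into the direct sum
\begin{equation}\label{nf}
\big(\mathfrak l[f^0]-\lambda\|f^0\|^2\big)+\sum_v\big(Z_v[t_v]-\lambda\|t_v\|^2\big)+\mathcal J.
\end{equation}
Here $f^0$ ranges over the domain of $\mathfrak l$, and $\mathcal J$ is a boundedly invertible form of index $M$ independent of $\lambda$. If all $\cZ_v$ are trivial, $\eta$ is one of the variables of $\mathcal J$.
\end{lemma}

\noindent{\bf Proof.}
We decompose $w_v=w_v^0+u_v+t_v^1+t_v^2$ according to the definition of $\cB_v'$ and write $f=f^0+\Lambda\tau u$. Then $f^0(v)=\tau w_v^0\in W_v$, and $f^0$ determines $w^0$. The first line in the definition of $\cF_\lambda$ becomes
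$$
\mathfrak l[f^0]-\lambda\|f^0\|^2+\sum_v\big(b_v[t_v^2]+2b_v(t_v^1,u_v)\big)+\Theta_\lambda\big((f^0,u),u\big),
$$
where $\Theta_\lambda$ is a bounded bilinear form. The pairing between $t^1$ and $u$ is nondegenerate. So adding to $t^1$ a suitable bounded linear function of $(f^0,u)$ removes $\Theta_\lambda$. In the second line we take $\eta_v+\eta_{t_v}$ as the new variable $\eta_v$, which completes the square. This gives \eqref{nf} with
$$
\mathcal J=\sum_v\big(q_v[\eta_v]+b_v[t_v^2]+2b_v(t_v^1,u_v)\big).
$$
Its index is $\sum_v(N_v+\ind b_v|_{\cT_v^2}+\dim\cT_v^1)=M$.
\hfill$\Box$

\medskip

Let $\mathcal M(\lambda)=M+\#\{n:\mu_n<\lambda\}$. Put $\sigma=\varepsilon$ if all $\cZ_v$ are trivial, and $\sigma=\varepsilon^{1/2}$ otherwise.

\begin{proposition}\label{count}
For bounded $\lambda$ and small $h$,
$$
\mathcal M(\lambda-C\sigma)\le\ind(A_h-\lambda h^2)\le\mathcal M(\lambda+C\sigma).
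$$
\end{proposition}

\noindent{\bf Proof.}
Choose $\sigma_0>0$ so that perturbations of $\mathcal J$ of norm at most $2\sigma_0$ preserve its index. The error \eqref{err} is always at most $C\varepsilon^{1/2}\|y\|^2$. If $t$ is absent, it is also at most $\sigma_0\|\eta\|^2+C\varepsilon\|y\|^2$.

For a large constant $C_1$, the form $\mathfrak l+C_1$ is equivalent to the squared $H^1$-norm. Hence, in the variables of Lemma \ref{normal}, $\cF_{\lambda,h}$ lies between the two direct sums
$$
\big(\mathfrak l-\lambda\pm C\sigma(\mathfrak l+C_1)\big)\oplus\bigoplus_v(Z_v-\lambda\pm C\sigma)\oplus(\mathcal J\pm2\sigma_0).
$$
Their indices lie between $\mathcal M(\lambda-C'\sigma)$ and $\mathcal M(\lambda+C'\sigma)$. It remains to apply Proposition \ref{trunc}.
\hfill$\Box$

\subsection{End of the proof}
For bounded $\mu$ we define $h$ by $-h^{-2}=-\alpha^2+\mu$. Then $\alpha h=(1+\mu h^2)^{1/2}$, and $1-\alpha h\cK_h$ is a positive multiple of $A_h-\lambda h^2$ with $\lambda=\mu+O(h^2)$. Formula \eqref{BS} and Proposition \ref{count} give
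$$
\mathcal M(\mu-C\sigma)\le\#\{n:E_n(\alpha)<-\alpha^2+\mu\}\le\mathcal M(\mu+C\sigma).
$$
Taking $\mu=\mu_n\pm C'\alpha^{-1}\log\alpha$ or $\mu=\mu_n\pm C'(\alpha^{-1}\log\alpha)^{1/2}$, according to the case, proves assertion 3). Taking an arbitrary fixed $\mu<\mu_1$ shows that $E_n(\alpha)+\alpha^2\to-\infty$ for $n\le M$.

Let $\nu_n(h)$ be the eigenvalues of $\cK_h$ in decreasing order. Put $\nu_n=(-\lambda_n)^{1/2}$ for $n\le N$ and $\nu_n=1$ for $n>N$. We claim that
\begin{equation}\label{nu}
\nu_n(h)\le\nu_n+Ch\ \text{ for all }n,\qquad\nu_n(h)\ge\nu_n-Ch\ \text{ for }n\le N.
\end{equation}
Choose Lipschitz functions $\chi_v$ on $\Gamma$ with $\sum\chi_v^2=1$, where $\chi_v$ equals one near $v$ and is supported on the edges issuing from $v$. The map $J\phi=(\chi_v(h\,\cdot)\phi)_v$ is an isometry into $\bigoplus_vL^2(\Sigma_v)$. On one edge $\sum_v\chi_v(hs)\chi_v(hs')=1+O(h^2|s-s'|^2)$. So Lemma \ref{exp} gives
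$$
\cK_h=J^*\Big(\bigoplus_v\cK_v\Big)J+O(h),
$$
and the min-max principle yields the first inequality in \eqref{nu}.

An eigenfunction $\phi$ of $\cK_v$ with eigenvalue $\nu>1$ satisfies $(a(D)+2\nu-2)\phi=-V_v\phi$. The inverse of the symbol on the left is bounded and holomorphic in a strip, so $\phi$ decays exponentially. Thus $JJ^*\phi=\phi+O(e^{-c/h})$, and the test functions $J^*\phi$ give the second inequality.

We finally apply \eqref{BS} with $h^{-1}=\alpha\nu_n\pm C'$ and a large $C'$. By \eqref{nu}, $(-E_n)^{1/2}=\alpha\nu_n+O(1)$ for $n\le N$, and $(-E_n)^{1/2}\le\alpha+O(1)$ for $N<n\le M$. Theorem \ref{main} is proved.

\section{Resonant stars}

\subsection{Generic absence of the threshold resonance}
We call a star resonant if $\cB_v\ne\{0\}$. The stars of degree $d$ are parametrized by the open convex set
$$
\mathcal O=\{\theta\in\R^d:\theta_1<\ldots<\theta_d<\theta_1+2\pi\}.
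$$

\begin{theorem}\label{generic}
For every $d\ge1$, the resonant stars form the zero set of a real-analytic function on $\mathcal O$ which does not vanish identically. In particular, this set is closed and has measure zero.
\end{theorem}

\noindent{\bf Proof.}
We continue the angles into the complex domain, much as Thomas \cite{Th} does with the quasimomentum. Let $\theta\in\mathcal O+i\R^d$. For $j<k$ put $z=-\cos(\theta_k-\theta_j)$, so that $r_{jk}^2=s^2+s'^2+2zss'$. Since $0<\operatorname{Re}(\theta_k-\theta_j)<2\pi$, we have $z\notin(-\infty,-1]$. Hence $r_{jk}^2\notin(-\infty,0]$, and the principal root satisfies $\operatorname{Re}r_{jk}\ge c(s+s')$ locally uniformly in $\theta$.

As $|K_0(r)|\le K_0(\operatorname{Re}r)$, the kernel $V_v$ remains localized. The operator of $q_v$ in the complexified space $\cE_v$ is therefore $1+C(\theta)$, where $C(\theta)$ is a holomorphic family of Hilbert--Schmidt operators. The regularized determinant $\det_2(1+C(\theta))$ is holomorphic, is continuous in the Hilbert--Schmidt norm, and vanishes exactly when $1+C(\theta)$ is not invertible \cite[Ch.~9]{Si}. By Lemma \ref{star}, its real zeros are the resonant stars.

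Fix $\theta^0\in\mathcal O$ and let $\theta=\theta^0+i\xi(1,2,\ldots,d)$ with $\xi\to+\infty$. Then $|z|\to\infty$, and $\arg z$ tends to $\pi-(\theta_k^0-\theta_j^0)\in(-\pi,\pi)$. For large $\xi$ it follows that
$$
\operatorname{Re}r_{jk}\ge c(s^2+s'^2+|z|ss')^{1/2}
$$
with $c$ independent of $\xi$. By dominated convergence, the off-diagonal entries of $V_v$ tend to zero in a fixed exponentially weighted $L^2$-norm. So $1+C(\theta)$ converges, with difference tending to zero in the Hilbert--Schmidt norm, to the operator of the form
\begin{equation}\label{end}
\|g'\|^2+\frac2\pi\sum_j\iint K_0(s+s')\,Sg_j(s)\,Sg_j(s')\,ds\,ds'.
\end{equation}
The representation $K_0(s+s')=\int_1^\infty e^{-x(s+s')}(x^2-1)^{-1/2}dx$ shows that the second term is nonnegative. It is positive on nonzero constants, so \eqref{end} has a trivial kernel. Thus the determinant is nonzero for large $\xi$. A holomorphic function on $\mathcal O+i\R^d$ which is not identically zero cannot vanish on all of $\mathcal O$.
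\hfill$\Box$

\begin{corollary}
Suppose that the angles at every vertex lie outside the null set of Theorem \ref{generic}. Let $\mu_n^D$ be the eigenvalues of $-\partial_s^2-\kappa^2/4$ on the edges with Dirichlet conditions at all their ends. Then, for every $n\ge1$,
$$
E_{N+n}(\alpha)=-\alpha^2+\mu_n^D+O(\alpha^{-1}\log\alpha).
$$
\end{corollary}

\subsection{Remarks on some known examples}
For a free end, $q_v$ is the positive form \eqref{end}. Hence $N_v=0$ and the condition is the Dirichlet one, as in \cite{EP}. If two edges meet at the angle $\pi$, the star is a line. Then $N_v=0$, the space $\cB_v$ consists of constants, and $b_v=0$. The functions in the domain of $L$ and their derivatives are continuous at such a point. We thus recover the formula of \cite{EY}, now also for curves whose curvature has jumps.

Consider a corner with the opening $\theta=\theta_2-\theta_1\in(0,\pi)$. The formula
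$$
K_0(r_{12})=\frac12\int_\R\exp\Big(ip(s-s')\cos\frac\theta2-\omega(p)(s+s')\sin\frac\theta2\Big)\frac{dp}{\omega(p)}
$$
shows that $K_0(r_{12})$ is a nonnegative definite kernel. So $q_v$ is positive on odd pairs $(g,-g)$, and all elements of $\cB_v$ have the form $(w,w)$. The condition at a corner is therefore either the Dirichlet one or a $\delta$-coupling. In the latter case, with $(w,w)\in\mathcal C_v$ normalized to tend to one at infinity, its strength is
$$
-\frac2\pi(\kappa_1-\kappa_2)\sin\theta\iint s^2s'\,\frac{K_1(r_{12})}{r_{12}}\,w(s)w(s')\,ds\,ds'.
$$
By Theorem \ref{generic}, the resonant openings are isolated. There are infinitely many of them, accumulating at zero. Indeed, $N_v=\ind q_v$ is constant between them, while $N_v\to\infty$ as $\theta\to0$, cf.~\cite{EN}. The latter holds because the Rayleigh quotient of $\cK_v$ on pairs $(\phi,\phi)$ with $\phi\in C_0^\infty(\R_+)$ tends to that of the multiplier $2/\omega(p)$, which exceeds one on subspaces of arbitrarily large dimension.

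Coupled edges do occur at branching points. Let three segments cross at one point at the angles $\pi/3$. In the sector $|\arg x|<\pi/6$, with the inward normals $n_\pm=(1/2,\mp\sqrt3/2)$, the bounded function
$$
u(x)=e^{-n_+\cdot x}+e^{-n_-\cdot x}-3e^{-x_1}
$$
satisfies $\Delta u=u$, and $\partial_{n_\pm}u=-u$ on the sides. It is a limiting case of Ursell's edge waves \cite{Ur} and of McGuire's three-body solution \cite{McG}. Its extension by even reflections is a bounded solution at the threshold, with the trace $1-2e^{-\sqrt3s/2}$ on each of the six rays. Since $b_v=0$ for straight edges, $W_v$ contains $(1,\ldots,1)$, and the vertex conditions of $L$ are not the Dirichlet ones.

\end{document}
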